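\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{I\hspace{-0.5pt}I}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the Minkowski inequality near the ball]{A short proof of the Minkowski inequality\\ for nearly spherical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof, in every dimension $n\ge3$, of Glaudo's sharp inequality
\[
 \Big(\int_{\partial K}\|\II\|_1\,d\Haus^{n-1}\Big)^{\frac1{n-2}}\ge C_1(n)\Per(K)^{\frac1{n-1}}
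\]
for domains $K\subseteq\R^n$ that are $C^1$-close to a ball. Here $\|\II\|_1$ is the sum of the absolute values of the principal curvatures, and balls give equality.

The proof compares the normal of $\partial K$ with an explicit unit vector field. The divergence theorem bounds the total curvature from below by an integral in which the curvature of $\partial K$ no longer appears, and it only remains to expand this integral to second order. The same expansion yields the three other theorems of Glaudo's paper, which concern the positive part of the mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $K\subseteq\R^n$, $n\ge3$, be a bounded domain with smooth boundary. We write $\nu$ for its outer normal, $\II$ for the second fundamental form of $\partial K$, and $H$ for the trace of $\II$. When $K$ is convex, the Minkowski inequality and its volumetric version (see \cite[Chapter 7]{Schneider}) read
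\begin{equation}\label{eq:mink}
 \frac{\big(\int_{\partial K}H\big)^{\frac1{n-2}}}{\Per(K)^{\frac1{n-1}}}\ge C_1(n)\,,
 \qquad
 \frac{\big(\int_{\partial K}H\big)^{\frac1{n-2}}}{|K|^{\frac1n}}\ge C_2(n)\,,
\end{equation}
where $C_1(n)$ and $C_2(n)$ are the values of the two quotients on a ball. Without convexity the situation is as follows.
\begin{itemize}
\item Both inequalities hold for star-shaped mean-convex domains \cite{GuanLi} and for outward-minimizing domains (a result of Huisken, see \cite{FreireSchwartz,AFM}). The proofs use inverse mean curvature flow or nonlinear potential theory.
\item With $|H|$ in place of $H$ and a smaller constant, they hold for all domains \cite{MichaelSimon,Castillon,Brendle}.
\item With the signed curvature $H$, they fail in every $C^1$-neighborhood of the ball \cite[Appendix A]{Glaudo}; see also \cite{CEK}.
\item For $n=3$, the sharp inequality with $|H|$ was obtained for axially symmetric spheres in \cite{DHMT}, and very recently for all domains in \cite{FogagnoloMazzieri,LiLi,LuoWei}. This contains the case $n=3$ of Theorem~\ref{thm:nuclear} below. The proofs in \cite{FogagnoloMazzieri,LuoWei} rely on the regularity of a mean-convex or outward-minimizing hull, on a mean width estimate of Topping, and on the convex case; the one in \cite{LiLi} works on the sphere of normal directions. For $n\ge4$ the question is recorded as open in \cite{FogagnoloMazzieri}.
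\item For domains $C^1$-close to a ball, in any dimension and with no sign condition on the curvature, Glaudo \cite{Glaudo} proved the four theorems stated below. Wang and Yang \cite{WangYang} extended his analysis to higher-order mean curvatures.
\end{itemize}

\subsubsection{Glaudo's argument}
Following Fuglede \cite{Fuglede}, Glaudo writes $\partial K$ as the graph of a function $u$ over the sphere and expands $\int_{\partial K}H$. The expansion contains a cubic term, essentially $\int\nabla^2u[\nabla u,\nabla u]$, which is not controlled by the $C^1$-norm of $u$. To handle it he shows that only the high frequencies of $u$ contribute, up to errors involving $(\Delta u)^+$. He then estimates their contribution through the ordered eigenvalues of their Hessian, compares these eigenvalues with the principal curvatures, and absorbs the errors into $\int(\|\II\|_1-H)$. Our purpose is to show that the cubic term, and with it all these steps, can be avoided.

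\subsection{Results}
As in \cite{Glaudo}, we call $K$ a \emph{$C^1$ $\eps$-perturbation of a ball} if there is a point $\bar x\in\R^n$ with
\begin{equation}\label{eq:pert}
 \Big|\nu(y)-\frac{y-\bar x}{|y-\bar x|}\Big|\le\eps\qquad\text{for all }y\in\partial K\,.
\end{equation}
We give new proofs of \cite[Theorems 1.1--1.4]{Glaudo}. The main one is the first, in which $\|\II\|_1=\sum_i|\kappa_i|$ and $\kappa_1,\dots,\kappa_{n-1}$ are the principal curvatures.

\begin{theorem}\label{thm:nuclear}
For every $n\ge3$ there is $\eps_1(n)>0$ such that each $C^1$ $\eps_1$-perturbation of a ball $K\subseteq\R^n$ satisfies
\[
 \frac{\big(\int_{\partial K}\|\II\|_1\big)^{\frac1{n-2}}}{\Per(K)^{\frac1{n-1}}}\ge C_1(n)\,.
\]
\end{theorem}

The proof gives the same bound with $\sum_i\kappa_i^+$ in place of $\|\II\|_1$. The remaining statements involve the still smaller quantity $H^+=\max(H,0)$.

\begin{theorem}\label{thm:axial}
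For every $n\ge3$ there is $\eps_2(n)>0$ such that each axially symmetric $C^1$ $\eps_2$-perturbation of a ball $K\subseteq\R^n$ satisfies
\[
 \frac{\big(\int_{\partial K}H^+\big)^{\frac1{n-2}}}{\Per(K)^{\frac1{n-1}}}\ge C_1(n)\,.
\]
\end{theorem}

\begin{theorem}\label{thm:stability}
For every $n\ge4$ there are $\eps_3(n),c(n)>0$ such that each $C^1$ $\eps_3$-perturbation of a ball $K\subseteq\R^n$, with barycenter $\bar x$, satisfies
\[
 \frac{\big(\int_{\partial K}H^+\big)^{\frac1{n-2}}}{|K|^{\frac1n}}-C_2(n)
 \ge\frac{c(n)}{\Per(K)}\int_{\partial K}\Big|\nu(y)-\frac{y-\bar x}{|y-\bar x|}\Big|^2\,.
\]
\end{theorem}

\begin{theorem}\label{thm:almost}
For every $n\ge3$ and $\delta>0$ there is $\eps_4(n,\delta)>0$ such that each $C^1$ $\eps_4$-perturbation of a ball $K\subseteq\R^n$ satisfies
\[
 \frac{\big(\int_{\partial K}H^+\big)^{\frac1{n-2}}}{\Per(K)^{\frac1{n-1}}}\ge C_1(n)-\delta\,.
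\]
\end{theorem}

The only tools are the divergence theorem, Taylor's formula, and the first eigenvalues of the sphere. We do not address the case $\delta=0$ of Theorem~\ref{thm:almost}, which is left open in \cite{Glaudo}.

\subsection{Outline of the proofs}
Let $X$ be a unit vector field close to $\nu$, and split it as $X=t\nu+\xi$ with $\xi$ tangent to $\partial K$. The divergence of $\frac13(4-t)\xi$ on $\partial K$ is the difference of two terms. One depends only on $\nu$, $X$ and the derivative of $X$. The other is a combination of the principal curvatures with coefficients in $[0,1]$, so it is at most $\|\II\|_1$. Each choice of $X$ therefore bounds $\int_{\partial K}\|\II\|_1$ from below by a \emph{first-order} functional of $\partial K$, and such a functional can be expanded near the sphere just like the perimeter.

Write $\partial K=\{e^{w(x)}x: x\in\Sph^{n-1}\}$. For the radial field $X=y/|y|$, the resulting lower bound for the deficit is, to second order,
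\[
 \frac{n-2}6\int_{\Sph^{n-1}}|\nabla w|^2-3(n-1)w^2\,.
\]
This form is positive on spherical harmonics of degree at least $3$, and degrees $0$ and $1$ are removed by a dilation and a translation. To take care of degree $2$, we tilt $X$: we use the normal of the graph of $e^p$, where $p$ is the component of $w$ of degree $2$.

Several ideas come from earlier work. The normalization and the final spectral gap argument are Fuglede's \cite{Fuglede}. Treating low frequencies separately is an idea of Glaudo, and our factor $\frac13$ is the one in his integration by parts on the sphere \cite[Section 4]{Glaudo}. So is the use of $H^-$ to pay for dents near the poles in Theorem~\ref{thm:axial}. Testing the mean curvature against a well-chosen vector field is classical, see for instance \cite{MichaelSimon,Castillon}. What we add is the exact identity of Lemma~\ref{lem:identity} and the choice of $X$, which remove the second derivatives of $w$ before any approximation is made.

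\subsection{Structure of the paper}
Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:identity} contains the identity and Section~\ref{sec:computing} the expansion. The theorems are deduced in Section~\ref{sec:proofs}.

\section{Notation}\label{sec:notation}
We set $m=n-1\ge2$ and $\sigma=\Haus^m(\Sph^m)$. Integrals are taken with respect to $\Haus^m$, and they are over $\Sph^m$ if no domain is shown. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on $n$, and $\eps>0$ is always small in terms of $n$. For $s\in\R$ we put $s^\pm=\max(\pm s,0)$.

We denote by $\nabla$ and $\Delta$ the gradient and the Laplacian of $\Sph^m$, and by $D$ the derivative in $\R^n$. Thus $\II(v,v)=v\cdot D_v\nu$, and the tangential divergence is $\dv_{\partial K}X=\dv_{\R^n}X-\nu\cdot D_\nu X$. On spherical harmonics of degree $k$, the operator $-\Delta$ has eigenvalue $k(k+m-1)$.

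If $\partial K=\{e^{w(x)}x:x\in\Sph^m\}$, then $|K|=\frac1n\int e^{nw}$, the area element of $\partial K$ is $e^{mw}\sqrt{1+|\nabla w|^2}$, and the normal at $e^{w(x)}x$ is
\[
 N_w(x):=\frac{x-\nabla w(x)}{\sqrt{1+|\nabla w(x)|^2}}\,.
\]
Finally, let
\[
 M_P:=m\sigma\Big(\frac{\Per(K)}\sigma\Big)^{\frac{m-1}m},\qquad
 M_V:=m\sigma\Big(\frac{|K|}{|B_1|}\Big)^{\frac{m-1}{m+1}}
\]
be the total mean curvatures of the balls with the same perimeter and the same volume as $K$. The inequalities \eqref{eq:mink} say that $\int_{\partial K}H\ge M_P$ and $\int_{\partial K}H\ge M_V$.

\section{Avoiding the cubic term}\label{sec:identity}

\begin{lemma}\label{lem:identity}
Let $X$ be a smooth unit vector field near $\partial K$ such that $t:=X\cdot\nu\ge0$ on $\partial K$. Set
\[
 \xi:=X-t\nu\,,\qquad
 Q:=\tfrac13\big(t(4-t)H+\II(\xi,\xi)\big)\,,\qquad
 R:=(1-t)\dv_{\partial K}X-\nu\cdot D_\xi X\,.
\]
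Then
\begin{align}
 \int_{\partial K}H^+&\ge\int_{\partial K}tH=\int_{\partial K}\dv_{\partial K}X\,,\label{eq:first}\\
 \int_{\partial K}\|\II\|_1&\ge\int_{\partial K}Q=\int_{\partial K}\dv_{\partial K}X+\frac13\int_{\partial K}R\,.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
The field $\xi$ is tangent to $\partial K$, and
\[
 \dv_{\partial K}\xi=\dv_{\partial K}X-tH\,,\qquad D_\xi t=\II(\xi,\xi)+\nu\cdot D_\xi X\,.
\]
Consequently
\[
 \dv_{\partial K}\big((4-t)\xi\big)=3\dv_{\partial K}X+R-3Q\,.
\]
The two equalities follow from the divergence theorem on $\partial K$. The inequality in \eqref{eq:first} holds because $0\le t\le1$. For the one in \eqref{eq:second}, in an orthonormal basis of principal directions we have $3Q=\sum_i\big(t(4-t)+\xi_i^2\big)\kappa_i$, and
\[
 0\le t(4-t)+\xi_i^2\le t(4-t)+1-t^2=3-2(1-t)^2\le3\,.
\]
Hence $Q\le\sum_i\kappa_i^+\le\|\II\|_1$.
\end{proof}

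\section{Computing the first-order quantities}\label{sec:computing}
Let $K$ be a $C^1$ $\eps$-perturbation of a ball. The four theorems are invariant under translations and dilations, so we may normalize $K$ in the usual way.

\begin{lemma}\label{lem:normal}
After a translation and a dilation, $K$ has barycenter $0$ and $\partial K=\{e^{w(x)}x:x\in\Sph^m\}$, where $w$ is smooth, $\int w=0$ and $\|w\|_{C^1}\lesssim\eps$. Let $p$ be the projection of $w$ onto the spherical harmonics of degree $2$, and set
\[
 z:=w-p\,,\qquad a:=\int|\nabla p|^2\,,\qquad b:=\int|\nabla z|^2\,,\qquad E:=\int|\nabla w|^2=a+b\,.
\]
Then $\|p\|_{C^2}\lesssim\sqrt E\lesssim\eps$ and
\begin{equation}\label{eq:gap}
 \int w^2\le\frac a{2(m+1)}+\frac b{3(m+2)}+O(\eps E)\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:pert}, a ray issuing from $\bar x$ can meet $\partial K$ only transversally and only when leaving $K$. As $K$ is bounded and nonempty, it follows that $\bar x\in K$ and that each ray meets $\partial K$ exactly once. So $\partial K=\{\bar x+e^{w(x)}x\}$ with $w$ smooth. Since $|\nabla w|$ is the tangent of the angle between $N_w(x)$ and $x$, we have $|\nabla w|\lesssim\eps$. After a dilation $\int w=0$, and then $|w|\lesssim\eps$ as well. In particular the barycenter lies within $O(\eps)$ of $\bar x$, so \eqref{eq:pert} remains true with the barycenter in place of $\bar x$ and $O(\eps)$ in place of $\eps$. Repeating the argument with this center gives the first claim.

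The bound on $p$ holds because $p$ lies in a fixed finite-dimensional space, on which $\|\nabla p\|_{L^2}$ is a norm. The barycenter condition reads $\int e^{(n+1)w}x=0$, which gives $|\int wx|\lesssim\int w^2\lesssim E$. Thus $w$ has no component of degree $0$, and its component of degree $1$ contributes $O(E^2)$ to $\int w^2$. The eigenvalue is $2(m+1)$ in degree $2$ and at least $3(m+2)$ in higher degrees, whence \eqref{eq:gap}.
\end{proof}

From now on $K$ is normalized in this way, and we use the unit vector field
\[
 X(y):=N_p\big(y/|y|\big)\,.
\]
Both $X$ and $\nu$ are within $O(\eps)$ of $y/|y|$, so $t\ge0$ and Lemma~\ref{lem:identity} applies.

\begin{lemma}\label{lem:expansion}
Up to errors $O(\eps E)$, we have
\begin{align}
 M_P&=m\sigma+\frac{m^2(m-1)}2\int w^2+\frac{m-1}2(a+b)\,,\label{eq:MP}\\
 M_V&=m\sigma+\frac{m(m^2-1)}2\int w^2\,,\label{eq:MV}\\
 \int_{\partial K}\dv_{\partial K}X&=m\sigma+\frac{m(m-1)^2}2\int w^2+(m-1)a+\frac{m-2}2\,b\,,\label{eq:div}\\
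 \int_{\partial K}R&=\frac{m+2}2\,b\,.\label{eq:R}
\end{align}
\end{lemma}

\begin{proof}
Since $\int w=0$, for $0\le k\le n$ we have
\begin{equation}\label{eq:exp}
 \int e^{kw}=\sigma+\frac{k^2}2\int w^2+O(\eps E)\,.
\end{equation}
Hence $\Per(K)=\sigma+\frac{m^2}2\int w^2+\frac12E$ and $\sigma|K|/|B_1|=\sigma+\frac{(m+1)^2}2\int w^2$, up to $O(\eps E)$. This gives \eqref{eq:MP} and \eqref{eq:MV}.

For the other two formulas we work at the point $e^{w(x)}x$ and put $\gamma:=|\nabla w(x)|+\sqrt E$. Then $\|p\|_{C^2}\lesssim\gamma\lesssim\eps$ and $\int\gamma^2\lesssim E$, so terms of size $\gamma^3$ or $\eps\gamma^2$ integrate to $O(\eps E)$. From $X=N_p(x)$ and $\nu=N_w(x)$ we get $X-\nu=\nabla z+O(\gamma^2)$, and therefore
\begin{equation}\label{eq:txi}
 1-t=\tfrac12|X-\nu|^2=\tfrac12|\nabla z|^2+O(\gamma^3)\,,\qquad \xi=\nabla z+O(\gamma^2)\,.
\end{equation}
Let $v^\top$ denote the projection of $v\in\R^n$ onto $x^\perp$. The field $X$ is $0$-homogeneous and $\|N_p-\mathrm{id}\|_{C^1}\lesssim\gamma$, so
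\begin{gather*}
 e^wD_vX=v^\top+O(\gamma|v^\top|)\,,\\
 e^w\dv_{\R^n}X=\frac m{\sqrt{1+|\nabla p|^2}}-\dv_{\Sph^m}\frac{\nabla p}{\sqrt{1+|\nabla p|^2}}
 =m-\Delta p-\frac m2|\nabla p|^2+O(\gamma^3)\,.
\end{gather*}
Since $|X|=1$, we have $\nu\cdot D_vX=-(X-\nu)\cdot D_vX$. Taking $v=\nu$, for which $v^\top=-\nabla w+O(\gamma^3)$, and then $v=\xi$, we find
\[
 e^w\,\nu\cdot D_\nu X=\nabla z\cdot\nabla w+O(\gamma^3)\,,\qquad
 e^w\,\nu\cdot D_\xi X=-|\nabla z|^2+O(\gamma^3)\,.
\]
Altogether,
\[
 e^w\dv_{\partial K}X=m-\Delta p-\frac m2|\nabla p|^2-\nabla z\cdot\nabla w+O(\gamma^3)\,,\qquad
 e^wR=\frac{m+2}2|\nabla z|^2+O(\gamma^3)\,.
\]
To integrate over $\partial K$, we multiply these expressions by $e^{(m-1)w}\sqrt{1+|\nabla w|^2}$ and integrate over $\Sph^m$. The second one gives \eqref{eq:R}. The first one gives
\[
 \int_{\partial K}\dv_{\partial K}X=\int e^{(m-1)w}(m-\Delta p)
 +\int\Big(\frac m2|\nabla w|^2-\frac m2|\nabla p|^2-\nabla z\cdot\nabla w\Big)+O(\eps E)\,.
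\]
As $\int\nabla p\cdot\nabla z=0$, the last integral equals $\frac{m-2}2b$, and
\[
 -\int e^{(m-1)w}\Delta p=(m-1)\int e^{(m-1)w}\,\nabla w\cdot\nabla p=(m-1)a+O(\eps E)\,.
\]
Together with \eqref{eq:exp} for $k=m-1$, this proves \eqref{eq:div}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
We keep the notation of Sections~\ref{sec:identity} and~\ref{sec:computing}.

\begin{proof}[Proof of Theorem~\ref{thm:nuclear}]
Insert \eqref{eq:div} and \eqref{eq:R} into \eqref{eq:second}, subtract \eqref{eq:MP}, and apply \eqref{eq:gap}:
\begin{align*}
 \int_{\partial K}Q-M_P&=\frac{m-1}2\Big(a+\frac b3-m\int w^2\Big)+O(\eps E)\\
 &\ge\frac{m-1}2\Big(\frac{m+2}{2(m+1)}\,a+\frac2{3(m+2)}\,b\Big)+O(\eps E)\,.
\end{align*}
Since $a+b=E$, there is $c_0=c_0(n)>0$ such that, for small $\eps$,
\begin{equation}\label{eq:main}
 \int_{\partial K}\|\II\|_1\ge\int_{\partial K}Q\ge M_P+c_0E\,.
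\end{equation}
In particular $\int_{\partial K}\|\II\|_1\ge M_P$, which is the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axial}]
The barycenter lies on the axis, which we take to be $\R e_1$. Then $w$ depends only on $x_1$, and so does $p$, because the projection commutes with rotations. Hence $\xi$ is tangent to the meridians.

Let $\rho$ be the distance from the axis and $e_\rho$ its gradient, and write $\nu=\cos\alpha\,e_1+\sin\alpha\,e_\rho$. Parametrize a meridian by arc length, so that $\rho'=\cos\alpha$. The principal curvatures are $\alpha'$ and $\kappa:=\rho^{-1}\sin\alpha$, the latter with multiplicity $m-1$. Thus $\II(\xi,\xi)=|\xi|^2(H-(m-1)\kappa)$, and
\begin{equation}\label{eq:Qaxial}
 Q=\Big(1-\frac23(1-t)^2\Big)H-\frac{m-1}3|\xi|^2\kappa
 \le H^+-\frac13H^-+\frac{m-1}3|\xi|^2\kappa^-\,.
\end{equation}
We have to estimate the last term.

At a point where $\kappa<0$ we have $\sin\alpha<0\le x\cdot e_\rho$ and $|\nu-x|\lesssim\eps$. So $|\sin\alpha|\lesssim\eps$, and $x$ and $\nu$ are both within $O(\eps)$ of the same pole $P\in\{\pm e_1\}$. Since $N_p(P)=P$ and $\|N_p\|_{C^1}\lesssim1$, at such a point
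\[
 |\xi|\le|X-P|+|\nu-P|\lesssim\rho+|\sin\alpha|=\Big(1+\frac1{\kappa^-}\Big)|\sin\alpha|\,.
\]
Separating the cases $\kappa^-\le\sqrt\eps$ and $\kappa^->\sqrt\eps$, we obtain
\begin{equation}\label{eq:split}
 |\xi|^2\kappa^-\lesssim\sqrt\eps\,|\xi|^2+\eps^{-1}\kappa^-\sin^2\alpha\,.
\end{equation}
Next, integrate the identity
\[
 \big(\rho^{m-1}\sin^3\alpha\big)'=\rho^{m-1}\sin^2\alpha\,\cos\alpha\,\big(3H-2(m-1)\kappa\big)
\]
over a maximal interval on which $\kappa<0$. There are no boundary terms, as $\sin\alpha=0$ at the endpoints. On the interval, $\cos\alpha$ has constant sign and $|\cos\alpha|\ge\frac12$. The area element is a constant multiple of $\rho^{m-1}$, so summing over the intervals gives
\[
 \int_{\partial K}\kappa^-\sin^2\alpha\lesssim\int_{\{\kappa<0\}}H^-\sin^2\alpha\lesssim\eps^2\int_{\partial K}H^-\,.
\]
Moreover $\int_{\partial K}|\xi|^2\lesssim E$ by \eqref{eq:txi}. Thus \eqref{eq:Qaxial}, \eqref{eq:split} and \eqref{eq:main} yield, for small $\eps$,
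\[
 \int_{\partial K}H^+\ge M_P+\big(c_0-O(\sqrt\eps)\big)E+\Big(\frac13-O(\eps)\Big)\int_{\partial K}H^-\ge M_P\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By \eqref{eq:first}, \eqref{eq:div}, \eqref{eq:MV} and \eqref{eq:gap},
\begin{align*}
 \int_{\partial K}H^+-M_V&\ge(m-1)a+\frac{m-2}2\,b-m(m-1)\int w^2+O(\eps E)\\
 &\ge\frac{(m-1)(m+2)}{2(m+1)}\,a+\frac{m^2+2m-12}{6(m+2)}\,b+O(\eps E)\,.
\end{align*}
Both coefficients are positive for $m\ge3$, so $\int_{\partial K}H^+\ge M_V+c_1E$ for some $c_1(n)>0$ and small $\eps$. Now $E\lesssim1$, and $M_V$, $|K|$, $\Per(K)$ are comparable to $1$. Taking the power $\frac1{n-2}$ and dividing by $|K|^{1/n}$, we see that the left-hand side in the statement is $\gtrsim E$. This concludes the proof, since $|N_w(x)-x|\le|\nabla w(x)|$ gives $\int_{\partial K}\big|\nu-\frac y{|y|}\big|^2\lesssim E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
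By \eqref{eq:first}, \eqref{eq:div} and \eqref{eq:MP}, we have $\int_{\partial K}H^+\ge M_P-O(E)$. As $E\lesssim\eps^2$, the quotient in the statement is at least $C_1(n)-O(\eps^2)$.
\end{proof}

\end{document}
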